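\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{egs}[thm]{Examples}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\virtualdim}{virtual-dim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
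\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\slashed{\mathfrak{D}}}
\newcommand{\rp}[1]{\mathbf{#1}}

\title{\bf Deformations of the Octonionic $Spin(7)$-Instanton\\
with Arbitrary Gauge Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homomorphism from $Spin(7)$ to a compact Lie group $G$ turns the
Fairlie--Nuyts--Fubini--Nicolai instanton on $\R^8$ into an asymptotically
conical instanton with gauge group $G$. We give a closed formula for the virtual
dimension of its moduli space, for every group, every homomorphism and every
non-critical decay rate in $(-2,0)$. Apart from one borderline case, we also
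determine when the instanton is obstructed.

We then classify the simple Lie algebras that occur as holonomy algebras of
arbitrarily small deformations of these instantons. All but finitely many occur,
among them $\su(8)$, $\mathfrak e_7$ and $\mathfrak e_8$.
\end{abstract}

\tableofcontents

\section{Introduction}

The anti-self-duality equation in dimension four has an analogue on $8$-manifolds
with a $Spin(7)$-structure. Donaldson--Thomas \cite{DT} proposed that its
solutions, the $Spin(7)$-instantons, should lead to invariants. The basic example
is the octonionic instanton $A$ on $\R^8$, found by Fairlie--Nuyts \cite{FN} and
Fubini--Nicolai \cite{FuN} and called the FNFN instanton below; see
Lotay--Madsen \cite{LM} for a recent account. It has gauge group $Spin(7)$, and at
infinity it approaches the canonical connection $A_\Sigma$ on $S^7=Spin(7)/G_2$.
Examples on curved asymptotically conical manifolds are due to
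Clarke--Oliveira \cite{CO} and Papoulias \cite{Pap}.

Following Driscoll's work in dimension seven \cite{Dri}, Ghosh \cite{Gho} set up
the deformation theory of asymptotically conical $Spin(7)$-instantons. He proved
that the moduli space at $A$ has virtual dimension $1$ for decay rates
$\nu\in(-2,-1)$ and $9$ for $\nu\in(-1,0)$. These numbers match the dilation and
the translations. The Clarke--Oliveira instantons are treated in \cite{Gho2}. In
contrast with dimension four, one cannot expect a general vanishing theorem for
the Dirac operator of a $Spin(7)$-instanton; see Whitehead \cite{Whi} for flat
tori.

In this paper the gauge group is any compact Lie group $G$, and we deform the
instanton $A_\rho$ induced from $A$ by a homomorphism $\rho:Spin(7)\to G$. There
are three results.

First, Theorem \ref{thmA} gives the virtual dimension for all $G$, all $\rho$ and
all non-critical $\nu\in(-2,0)$. It contains the theorem of \cite{Gho} as the case
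$G=Spin(7)$.

Second, Theorem \ref{thmB} shows that obstructions are governed by one integer
$p(\rho)$, the largest first Dynkin label of a constituent of $\fg$ as a
$Spin(7)$-module. The instanton is obstructed if $2p(\rho)>3\nu+8$. It is
unobstructed if $2p(\rho)<3\nu+8$, except possibly when $p(\rho)=3$ and
$\nu>-\frac23$. We have not been able to decide this last case.

Third, enlarging the gauge group produces instantons which are not induced from
$Spin(7)$. For $G=SU(8)$ the moduli space near $A_\rho$ is a manifold of dimension
$10$, $17$ or $25$, according to the rate, and it contains instantons with
holonomy $SU(8)$. Theorem \ref{thmC} lists exactly the simple groups for which
full holonomy occurs arbitrarily close to some $A_\rho$. All our statements about
moduli spaces are local.

The paper is arranged as follows. Section \ref{sec2} fixes conventions and recalls
what we need from \cite{Gho}. In Section \ref{sec3} we reduce the deformation
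operator to ordinary differential equations. The Casimir identity used there is a
form of the Lichnerowicz formula of Singhal \cite{Sin}, which is also used in
\cite{Gho}. In Section \ref{sec4} we find the eigenvalues on the link for all
twisting representations at once. The signs come from a trace computation, which
is the idea behind Goette's formula for equivariant $\eta$-invariants \cite{Goe}.
In Section \ref{sec5} we compute the index, prove a vanishing theorem by a weighted
Bochner argument, study the holonomy of deformations, and deduce the main results.

\section{Preliminaries}\label{sec2}

\subsection{Representations of \texorpdfstring{$Spin(7)$ and $G_2$}{Spin(7) and G2}}

Write $K=Spin(7)$, $H=G_2$ and $\fk=\fh\oplus\fm$. We scale the invariant inner
product on $\fk$ so that $K/H$ is the unit sphere. Let $I_1,\dots,I_7$ be an
orthonormal basis of $\fm$; repeated indices $i,j,l,m,n$ are summed over this
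basis. Then
\[
f_{ijl}:=\langle[I_i,I_j],I_l\rangle=-\tfrac23\phi_{ijl},\qquad
f_{ijl}f_{ijm}=\tfrac83\delta_{lm},
\]
where $\phi$ is the nearly $G_2$-structure on $S^7$.

All irreducible representations of $K$ and $H$ are of real type. As in \cite{Gho},
$V_{(a,b,c)}$ is the irreducible $K$-module with Dynkin labels $(a,b,c)$. We also
denote an irreducible module $V$ by its highest weight in an orthonormal basis
$\epsilon_1,\epsilon_2,\epsilon_3$,
\[
v=[v_1,v_2,v_3]=[a+b+\tfrac c2,\ b+\tfrac c2,\ \tfrac c2],
\]
and likewise $U$ has highest weight $u$. We put $p(V)=a=v_1-v_2$, and call $V$
\emph{spinorial} if $c$ is odd. Some modules are named by their dimension:
\begin{gather*}
\rp7=[1,0,0],\quad \rp8=[\tfrac12,\tfrac12,\tfrac12],\quad
\rp{21}=[1,1,0],\quad \rp{27}=[2,0,0],\\
\rp{35}=[1,1,1],\quad \rp{48}=[\tfrac32,\tfrac12,\tfrac12],\quad
\rp{105}=[2,1,0],\quad \rp{189}=[2,1,1].
\end{gather*}
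The highest weight of a constituent of $V\otimes E$ is $v$ plus a weight of $E$.
Also, $U\subset V\otimes E$ if and only if $E\subset V\otimes U$.

The irreducible $H$-modules are $W_{(a,b)}$, with $W_{(1,0)}=\fm$ and
$W_{(0,1)}=\fh$. We write $m_U(a,b)$ for the multiplicity of $W_{(a,b)}$ in $U$. On
restriction to $H$,
\begin{equation}\label{branch}
\begin{gathered}
\rp7=W_{(1,0)},\quad \rp8=\rp1\oplus W_{(1,0)},\quad
\rp{21}=W_{(1,0)}\oplus W_{(0,1)},\quad \rp{27}=W_{(2,0)},\\
\rp{35}=\rp8\oplus W_{(2,0)},\quad \rp{48}=\rp{21}\oplus W_{(2,0)},\quad
\rp{189}\supset W_{(2,0)} .
\end{gathered}
\end{equation}
Since $L^2(S^7)=\bigoplus_kV_{(0,0,k)}$, the only irreducible modules with an
$H$-invariant vector are the $V_{(0,0,k)}$, and that vector is unique up to scale.

Let $C_N$ and $C^H_N$ be the non-negative Casimir operators of $K$ and $H$ on a
module $N$. The half-sums of positive roots are
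$\delta=[\frac52,\frac32,\frac12]$ and $\delta_H=(1,1)$. With
$q(x,y)=x^2+3xy+3y^2$,
\begin{equation}\label{cas}
\begin{gathered}
C_V=\tfrac43\big(|v+\delta|^2-|\delta|^2\big)
=\tfrac43\big(v_1(v_1+5)+v_2(v_2+3)+v_3(v_3+1)\big),\\
C^H_{W_{(a,b)}}=\tfrac89\big(q(a+1,b+1)-7\big).
\end{gathered}
\end{equation}
In particular $C_{\rp7}=8$ and $C^H_\fm=\frac{16}3$.

\subsection{The FNFN Instanton and Its Moduli Space}

Let $t=\log r$, and let $e^i$ be dual to $I_i$. In the cylindrical metric on
$\R\times S^7$ the instanton equation $\pi_7F=0$ reads
$F_{0l}=\frac34f_{ijl}F_{ij}$. The FNFN instanton is
\[
A=A_\Sigma+\varphi\,e^iI_i,\qquad \varphi=\frac1{1+e^{2t}},\qquad
\dot\varphi=-2\varphi(1-\varphi).
\]
The value $\varphi=1$ gives a flat connection. In the corresponding
trivialisation, $A$ is a smooth $\fk$-valued $1$-form on $\R^8$ in radial gauge,
equal to $(\varphi-1)e^i\Ad_gI_i$ over $gH\in S^7$. Its values span $\fk$, so its
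holonomy group is $K$.

For a real $K$-module $U$, the group $K$ acts on $\R^8\times U$ preserving $A$.
Consider, for $m$ large, the twisted Dirac operator on weighted Sobolev spaces
\[
\D^-_A=(d_A^*,\pi_7d_A):W^{m+1,2}_{\nu-1}(\Lambda^1\otimes U)\to
W^{m,2}_{\nu-2}\big((\Lambda^0\oplus\Lambda^2_7)\otimes U\big).
\]
It is Fredholm unless $\nu+\frac52$ is an eigenvalue of the Dirac operator
$\D_{A_\Sigma}$ on the link, in which case $\nu$ is called \emph{critical}. From
now on $\nu\in(-2,0)$ is non-critical. The kernel $\cI(U,\nu)$ and the cokernel
$\cO(U,\nu)$ are $K$-modules. We identify the cokernel with the kernel of the
formal adjoint in weight $-6-\nu$.

Let $G$ be compact and let $\rho:K\to G$ be a non-trivial homomorphism. Then $\fg$
is a $K$-module, and we put
\[
p(\rho)=\max\{p(U):U\subset\fg\text{ irreducible}\}.
\]
Let $\cM_\rho(A_\Sigma,\nu)$ be the moduli space of $G$-instantons on $\R^8$ that
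differ from $A_\rho$ by a $1$-form of weight $\nu-1$, modulo gauge transformations
that tend to the identity at rate $\nu$.

\begin{thm}[{\cite[Section 3]{Gho}}]\label{kur}
A neighbourhood of $A_\rho$ in $\cM_\rho(A_\Sigma,\nu)$ is the zero set of a smooth
map from a neighbourhood of $0$ in $\cI(\fg,\nu)$ to $\cO(\fg,\nu)$. If
$\cO(\fg,\nu)=0$, it is a smooth manifold with tangent space
$\cI(\fg,\nu)\cong\ker(\pi_7d_A)/\im d_A$.
\end{thm}

The \emph{virtual dimension} is $\dim\cI(\fg,\nu)-\dim\cO(\fg,\nu)$. We call
$A_\rho$ \emph{unobstructed} if $\cO(\fg,\nu)=0$.

\section{The Deformation Operator}\label{sec3}

\subsection{Casimir Identities}

For a $K$-module $N$, define $H$-equivariant maps $d_N:N\to N\otimes\fm$ and
$X_N:N\otimes\fm\to N\otimes\fm$ by
\[
(d_Ny)_i=I_iy,\qquad (X_Ny)_l=\tfrac32f_{ijl}I_iy_j .
\]
The operator $X_N$ is symmetric. Since $\fm$ generates $\fk$, the kernel of $d_N$
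is $N^K$. We identify $\fm$ with $\rp7$ and put
$\Omega_N=C_{N\otimes\rp7}-C_N-8$.

\begin{lem}\label{casid}
The following identities hold.
\begin{enumerate}
\item $X_Nd_N=2d_N$.
\item $X_N^2+\frac23X_N+d_Nd_N^*=C_N-C^H_{N\otimes\fm}+\frac{16}3$.
\item $X_N=-\frac32I_i\otimes I_i$ on $N\otimes\rp7$. Hence
$\Omega_N=\frac43X_N+C^H_{N\otimes\fm}-C^H_N-\frac{16}3$.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity follows from $f_{ijl}[I_i,I_j]=\frac83I_l$.

For the second, write
$\phi_{ijn}\phi_{lmn}=\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl}+\theta_{ijlm}$.
The tensor $\theta$ is totally skew, and
$\omega\mapsto\frac12\theta_{ijlm}\omega_{lm}$ acts as $-1$ on $\Lambda^2_{14}$ and
as $2$ on $\Lambda^2_7$. Therefore
\begin{align*}
\big((X_N^2+d_Nd_N^*)y\big)_l
&=-I_iI_iy_l-[I_l,I_j]y_j+\tfrac12\theta_{ljim}[I_i,I_m]y_j\\
&=-I_iI_iy_l-2[I_l,I_j]_\fh\,y_j+[I_l,I_j]_\fm\,y_j .
\end{align*}
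The three terms are given by the operators $C_N-C_N^H$,
$C_N^H+\frac{16}3-C^H_{N\otimes\fm}$ and $-\frac23X_N$.

By Schur's lemma $I_i$ acts on $\rp7$ as $\lambda\ad_\fm I_i$ for some constant
$\lambda$. From $\frac83\lambda^2=8-\frac{16}3$ we get $\lambda^2=1$. On the
$H$-invariant line in $\rp7\otimes\fm$ we have $X_{\rp7}=4\lambda$ and
$d_{\rp7}^*=0$. So (2) gives $16+\frac83\lambda=\frac{40}3$, that is, $\lambda=-1$.
This proves (3).
\end{proof}

\subsection{Separation of Variables}

Fix irreducible $K$-modules $U$ and $V$. By Frobenius reciprocity, the
multiplicity spaces of $V$ in the $U$-valued functions and $1$-forms on $S^7$ are
\[
M^0=(V\otimes U)^H,\qquad M=(V\otimes U\otimes\fm)^H .
\]
Put $X=X_V$, $Z=X_{V\otimes U}=X_V+X_U$, $d_0=d_V$, $d_1=d_{V\otimes U}$, and
\[
T=(1-\varphi)X+\varphi Z,\qquad d_\varphi=(1-\varphi)d_0+\varphi d_1 .
\]
The covariant derivative $\nabla_i$ acts as $I_i\otimes1+\varphi\,1\otimes I_i$ on
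$V\otimes U$, and
$(d_A\alpha)_{ij}=\nabla_i\alpha_j-\nabla_j\alpha_i-f_{ijl}\alpha_l$. Hence for
$\alpha=\alpha_0dt+\alpha_\Sigma$ the equation $\D^-_A\alpha=0$ becomes
\begin{equation}\label{ode}
\frac d{dt}\binom{\alpha_0}{\alpha_\Sigma}=\cL_\varphi\binom{\alpha_0}{\alpha_\Sigma},
\qquad \cL_\varphi=\begin{pmatrix}-6&d_\varphi^*\\ d_\varphi&T-2\end{pmatrix}.
\end{equation}
The critical rates are the eigenvalues of $\cL_0=\D_{A_\Sigma}-\frac52$.

Let $M_k\subset M$ be the part lying in the $V_{(0,0,k)}$-isotypic component of
$V\otimes U\otimes\rp7$. Then $M=\bigoplus_kM_k$.

\begin{lem}\label{flat}
The space $M_k$ is the sum of one line for each constituent $E$ of $V\otimes U$,
counted with multiplicity, of the following three types. The operators $Z$ and
$d_1d_1^*$ act on these lines as shown.
\[
\begin{array}{c|l|c|c|c}
\text{type}&E&C_E&Z&d_1d_1^*\\ \hline
\mathrm{I}&V_{(1,0,k)},\ k\ge0&k^2+\frac{22}3k+8&-k-4&0\\
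\mathrm{II}&V_{(0,0,k)},\ k\ge1&k^2+6k&2&k(k+6)\\
\mathrm{III}&V_{(0,1,k-2)},\ k\ge2&k^2+\frac{14}3k&k+2&0
\end{array}
\]
In particular $(Z+1)^2+d_1d_1^*=(k+3)^2$ on $M_k$.
\end{lem}

\begin{proof}
These $E$ are the constituents of $V_{(0,0,k)}\otimes\rp7$, and each occurs once.
On $(E\otimes\fm)^H$ we have $C^H_{E\otimes\fm}=0$ and $C_E^H=\frac{16}3$. So
Lemma \ref{casid}(3) gives $Z=\frac34(k(k+6)-C_E)+2$, and Lemma \ref{casid}(2)
gives $d_1d_1^*$.
\end{proof}

\begin{prop}\label{sep}
\leavevmode
\begin{enumerate}
\item The multiplicity of $V$ in $\cI(U,\nu)-\cO(U,\nu)$ is the number of
eigenvalues of $X$ on $\ker d_0^*\subset M$ that are less than $\nu+2$, minus the
number of negative eigenvalues of $Z$ on $M$.
\item If $V$ occurs in $\cO(U,\nu)$, then there is a solution $\beta:\R\to M$ of
\begin{equation}\label{adj}
\dot\beta=-T\beta,\qquad d_\varphi^*\beta=0,\qquad
\beta=O(e^{4t})\ \text{ as }t\to-\infty,
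\end{equation}
and a number $\xi>\nu+2$, such that $e^{\xi t}\beta$ converges as $t\to\infty$ to
a non-zero eigenvector of $X$ with eigenvalue $\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi\in\{0,1\}$. Then $(T-2)d_\varphi=0$ by Lemma \ref{casid}(1), so
$\cL_\varphi$ preserves $\ker d_\varphi^*$ and $M^0\oplus\im d_\varphi$. On the
first space it is $T-2$. On the second its eigenvalues are
$-3\pm\sqrt{9+\lambda}$, where $\lambda$ runs over the eigenvalues of
$d_\varphi^*d_\varphi$ and only the minus sign occurs for $\lambda=0$. Exactly
$\dim M^0$ of these are at most $-6$, and the others are positive. By
Lemma \ref{flat}, $\cL_1$ has no eigenvalue in $(-6,1)$.

The coefficients of \eqref{ode} converge exponentially at both ends. By Levinson's
theorem \cite[Chapter 3, \S8]{CL}, at each end there is a basis of solutions
asymptotic to the exponential solutions of the limiting equation. Let
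$\mathcal R$ be the space of solutions bounded as $t\to-\infty$, and let
$\mathcal S$ be the space of solutions that are $O(e^{\nu t})$ as $t\to\infty$.
Elements of $\mathcal R$ are $O(e^t)$. They are thus bounded $1$-forms near the
origin, and extend smoothly over it. So $V$ has multiplicity
$\dim(\mathcal R\cap\mathcal S)$ in $\cI(U,\nu)$.

Similarly, $\omega\mapsto e^{6t}\omega$ identifies the multiplicity space of $V$ in
$\cO(U,\nu)$ with the solutions of the adjoint system that are $O(e^{6t})$ at
$-\infty$ and $O(e^{-\nu t})$ at $+\infty$. These form the annihilator of
$\mathcal R+\mathcal S$. The difference of the two multiplicities is therefore the
number of eigenvalues of $\cL_0$ below $\nu$, minus the number of negative
eigenvalues of $\cL_1$. The two contributions $\dim M^0$ cancel, which proves (1).

Let $(\omega_0,\omega_2)\in\cO(U,\nu)$, so that $d_A\omega_0+d_A^*\omega_2=0$. As
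$A$ is an instanton, $d_A^*d_A^*\omega_2=0$. Thus $\omega_0$ is harmonic and
decays, and it vanishes by the maximum principle. The adjoint system for
$\beta=e^{4t}\omega_2$ is then \eqref{adj}, and Levinson's theorem gives the
asymptotics in (2).
\end{proof}

\section{Eigenvalues of the Twisted Dirac Operator on \texorpdfstring{$S^7$}{S7}}
\label{sec4}

\subsection{A Trace Formula}

Let $\zeta=[\frac12,-\frac12,-\frac12]$. We choose the maximal torus of $H$ to have
Lie algebra $\ker\zeta$, and we let $I_1$ span its orthogonal complement in the
Cartan subalgebra of $\fk$. A weight $\Lambda$ with Dynkin labels $(x,y,z)$
restricts to the weight $\bar\Lambda=(x+z,y)$ of $H$. After a choice of sign, $I_1$
acts on the corresponding weight space by $\sqrt{-1}\,h(\Lambda)$, where
\begin{equation}\label{norm}
h(\Lambda)=\tfrac43\langle\Lambda,\zeta\rangle=\tfrac13(2x-z),\qquad
\tfrac43|\Lambda|^2=h(\Lambda)^2+\tfrac89q(\bar\Lambda).
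\end{equation}
The simple roots of $K$ restrict to $\gamma_1,\gamma_2,\gamma_1$, where
$\gamma_1=(2,-1)$ and $\gamma_2=(-3,2)$ are the simple roots of $H$.

Let $\cW$ be the Weyl group of $K$. The Weyl group $\cW_H$ of $H$ is the stabiliser
of $\{\pm\zeta\}$ in $\cW$. Its sign character is $\pm\sgn w$, according as
$w\zeta=\pm\zeta$. Put $J_\Lambda=\sum_{w\in\cW}\sgn(w)e^{w\Lambda}$, and let $J^H$
be the Weyl denominator of $H$. We write $\Gamma=v+\delta$ and $s=X_V+\frac13$.

\begin{lem}\label{trace}
Let $V\ne\rp1$, and let $W$ be an irreducible $H$-module with highest weight $\mu$.
On $\Hom_H(W,\ker d_V^*)$ we have
\[
s^2=\tfrac43|\Gamma|^2-\tfrac89q(\mu+\delta_H),\qquad
\tr s=\sum_{w\in\cW:\ \overline{w\Gamma}=\mu+\delta_H}\sgn(w)\,h(w\Gamma).
\]
Each term of the sum has absolute value $|s|$.
\end{lem}

\begin{proof}
The formula for $s^2$ is Lemma \ref{casid}(2) with \eqref{cas}. The last statement
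then follows from \eqref{norm}.

Let $\partial e^\Lambda=h(\Lambda)e^\Lambda$. We work on the maximal torus of $H$,
where $\bar\epsilon_1=\bar\epsilon_2+\bar\epsilon_3$. Put
$\Pi=\prod_{i=1}^3(e^{\bar\epsilon_i/2}-e^{-\bar\epsilon_i/2})$. Then
$J_\delta=\Pi J^H$, and expanding the product gives
$\partial\chi_{\rp7}=\frac23\Pi$. For $g$ in this torus, only the zero weight
vector $I_1$ of $\fm$ contributes to
\[
\tr(gX_V)=-\tfrac32\tr_V(gI_i)\tr_{\rp7}(gI_i)=\Pi\,\partial\chi_V .
\]
Applying $\partial$ to Weyl's formula $\chi_VJ_\delta=J_\Gamma$, we obtain
$J^H\tr(gX_V)=\partial J_\Gamma-\chi_V\,\partial J_\delta$.

The function $\partial J_\delta$ is $\cW_H$-anti-invariant. By \eqref{norm}, the
only weights $w\delta$ with strictly dominant restriction are $\delta$ and
$[\frac12,\frac52,\frac32]$. Both have $\sgn w=1$. They restrict to $(2,1)$ and
$(1,1)$, and have $h=\frac13$ and $h=-\frac73$. Hence
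$\partial J_\delta=J^H(\frac13\chi_\fm-\frac73)$.

Finally, $d_V$ is injective and $s=\frac73$ on its image. So the trace of $gs$ on
$\ker d_V^*$ is
\[
\tr(gX_V)+\tfrac13\chi_V\chi_\fm-\tfrac73\chi_V=\partial J_\Gamma/J^H .
\]
We compare the coefficients of the character of $W$.
\end{proof}

\subsection{The Small Eigenvalues}

For $V=V_{(a,b,c)}$ put
\begin{equation}\label{xis}
\xi_0=\frac{2a-c}3,\qquad
\xi_1=\frac{\sqrt{(2a-c+1)^2+8(a+c+1)}-1}3 .
\end{equation}
Note that $\xi_1\ge1$ whenever $a+c\ge1$.

\begin{prop}\label{spec}
The spectrum of $X$ on $\ker d_0^*\subset M$ consists of
\begin{enumerate}
\item $\xi_0$, with multiplicity $m_U(a+c+1,b)$;
\item $\xi_1$, with multiplicity $m_U(a+c-1,b+1)$, if $c\ge1$;
\item $-\xi_1-\frac23$, with multiplicity $m_U(a+c-1,b+1)$, if $a\ge1$;
\item further eigenvalues $\xi$, all with $|\xi+\frac13|\ge\frac73$.
\end{enumerate}
All of them satisfy $|\xi+\frac13|\ge|\xi_0+\frac13|$.
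\end{prop}

\begin{proof}
If $V=\rp1$ then $X=0$ and $d_0=0$, and the claim is clear. Let $V\ne\rp1$. It
suffices to study $s$ on each space $\Hom_H(W,\ker d_V^*)$.

The highest weight of $V\otimes\fm$ is $(a+c+1,b)=\bar\Gamma-\delta_H$. So if $W$
occurs, then $\mu+\delta_H=(x,y)=\bar\Gamma-i\gamma_1-j\gamma_2$ with $i,j\ge0$ and
$x,y\ge1$. By Lemma \ref{trace} and \eqref{norm},
\[
9s^2=(2a-c+1)^2+8D,\qquad D=ix+3jy+i^2-3ij+3j^2\ge0 .
\]
This proves the last assertion. If $D\ge7$, we are in case (4).

Suppose that $D\le6$. Then $(i,j)$ is one of $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$,
$(1,1)$, $(2,1)$. The last two are excluded, since they have $x=a+c+3$ and
$x=a+c+1\ge2$ respectively, which gives $D\ge7$. For $(0,1)$, the weight $\mu$ has
the same multiplicity in $V\otimes\fm$ as in the top constituent, so $W$ does not
occur. For $(2,0)$ we must have $x=1$, $D=6$ and $a+c=3$. Then $2a-c+1\ne0$, so
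$9s^2\ge49$ and we are in case (4).

For $(0,0)$, the module $W$ occurs once, and only $w=1$ contributes to the trace.
So $s=h(\Gamma)=\xi_0+\frac13$.

For $(1,0)$ we have $W=W_{(a+c-1,b+1)}$ and $D=a+c+1$. Counting weights shows that
the multiplicity of $W$ in $V\otimes\fm$ is the number of non-zero entries among
$a$ and $c$, and that $W$ does not occur in $V$. If $a,c\ge1$, no $w$ contributes
to the trace, so both signs of $s$ occur. If $a=0$, only the first simple
reflection contributes, and $s=\frac13(c+3)$. If $c=0$, only the third
contributes, and $s=-\frac13(2a+3)$.
\end{proof}

The critical rates in $(-2,0)$ have the form $\xi_0-2$ or $\xi_1-2$. So for every
gauge group they lie among the nine numbers
\begin{equation}\label{nine}
\tfrac13(\sqrt m-7),\qquad m\in\{4,9,16,25,28,33,36,40,48\}.
\end{equation}

\section{The Space of Deformations}\label{sec5}

\subsection{Index of the Twisted Dirac Operator}

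Let $U'$ and $V'$ be the $Spin(5)$-modules with highest weights $[u_2,u_3]$ and
$[v_2,v_3]$, and let $\C^4$ be the spin module of $Spin(5)$. Define
\begin{equation}\label{Ndef}
\cN(V,U)=\dim\Hom_{Spin(5)}\big(V',\,U'\otimes S^{2(u_1-v_1-1)}\C^4\big),
\end{equation}
with $\cN(V,U)=0$ if $u_1<v_1+1$. We extend $\cN$ additively to reducible $U$. If
$\cN(V,U)\neq0$, then $u_2-v_2\le u_1-v_1-1$, that is, $p(V)<p(U)$. Below,
$\mathbb I(P)$ is $1$ if the statement $P$ holds and $0$ otherwise.

\begin{prop}\label{index}
The multiplicity of $V=V_{(a,b,c)}$ in $\cI(U,\nu)-\cO(U,\nu)$ is
\[
\mathbb I(\xi_0<\nu+2)\,m_U(a+c+1,b)
+\mathbb I(c\ge1,\ \xi_1<\nu+2)\,m_U(a+c-1,b+1)-\cN(V,U).
\]
\end{prop}

\begin{proof}
We may take $U$ irreducible. Let $n_1$ be the number of negative eigenvalues of
$Z$. Let $n_0$ be the number of negative eigenvalues of $s$ on
$\ker d_0^*\subset M$, omitting those in Proposition \ref{spec}(1). By
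Propositions \ref{sep} and \ref{spec}, we have to show that $n_1-n_0=\cN(V,U)$.

If $V=\rp1$, then $n_0=0$. Both $n_1$ and $\cN(V,U)$ equal $1$ if $U=V_{(1,0,k)}$
for some $k$, and $0$ otherwise. So let $V\neq\rp1$, and put
\[
\sigma_0=\dim\ker d_0^*-2n_0,\qquad
\sigma_1=\dim\ker d_1^*-\dim\ker d_1-2n_1 .
\]
Since $d_0$ is injective, $2(n_1-n_0)=\sigma_0-\sigma_1$.

\emph{The term $\sigma_0$.} The weights that restrict to $\delta_H$ are
\[
\Lambda_j=[\tfrac32,\tfrac32,\tfrac12]+j\zeta,\qquad j\in\mathbb Z .
\]
Let $\Psi=\{[\frac12,\pm\frac12,\pm\frac12]\}$, and define $\varepsilon(w)=\pm1$ by
$w^{-1}\zeta\in\pm\Psi$. Each element of $\Psi$ other than $\zeta$ pairs positively
with $\Gamma$. Hence $\varepsilon(w)$ is the sign of $h(w\Gamma)$ whenever
$w\notin\cW_H$. By Lemma \ref{trace}, each copy of $W$ in $U$ contributes to
$\sigma_0$ the coefficient of $e^{\mu+\delta_H}$ in the $\cW_H$-anti-invariant sum
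\[
\Theta=\sum_{w\in\cW}\sgn(w)\varepsilon(w)e^{\overline{w\Gamma}} .
\]
So $\sigma_0$ is the multiplicity of the trivial character in $\chi_U\Theta/J^H$,
which is the coefficient of $e^{\delta_H}$ in $\chi_U\Theta$. Writing $\wt_U$ for
the weight multiplicities of $U$, we get
\[
\sigma_0=\sum_{w,j}\sgn(w)\,\varepsilon(w)\wt_U(\Lambda_j-w\Gamma).
\]

\emph{The term $\sigma_1$.} By Lemma \ref{flat}, $\sigma_1$ is the multiplicity in
$V\otimes U$ of the formal sum $\sum_{k\geq0}(V_{(0,1,k)}-V_{(1,0,k)})-\rp1$.
Moving $\Lambda_j$ into the dominant chamber, we find
\[
J_{\Lambda_j}/J_\delta=
\begin{cases}
-\chi_{V_{(1,0,j-4)}}&j\ge4,\\
1&j=-2,\\
-\chi_{V_{(0,1,-j-4)}}&j\le-4,\\
0&\text{otherwise.}
\end{cases}
\]
Reading off multiplicities from $\chi_UJ_\Gamma$ gives
\[
\sigma_1=\sum_{w,j}\sgn(w)\sgn(j-\tfrac12)\wt_U(\Lambda_j-w\Gamma).
\]

\emph{The difference.} We replace $w$ by $w^{-1}$ and use the symmetry of $\wt_U$.
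Then $n_1-n_0$ is the coefficient of $e^\Gamma$ in $\chi_U\Xi$, where
\[
\Xi=\sum_{w\zeta\in\Psi}\sgn(w)\sum_{j\le0}e^{w\Lambda_j}
-\sum_{w\zeta\in-\Psi}\sgn(w)\sum_{j\ge1}e^{w\Lambda_j}.
\]
This is the expansion of $\sum_w\sgn(w)e^{w\Lambda_0}/(1-e^{-w\zeta})$ in
decreasing powers of $e^{\epsilon_1}$. The function
\[
\Delta=e^{\epsilon_1}\prod_{\psi\in\Psi}(1-e^{-\psi})=1+\chi_{\rp7}-\chi_{\rp8}
\]
is $\cW$-invariant, and $\Lambda_0+\epsilon_1=\delta$. So $\Delta\Xi$ is the
antisymmetrisation of $e^\delta\prod_{\psi\neq\zeta}(1-e^{-\psi})$. Apart from
$\delta$, the exponents in this product are
\[
[2,1,0],\ [2,1,1],\ [2,2,0],\ [\tfrac32,\tfrac12,\tfrac12],\
[\tfrac32,\tfrac32,\pm\tfrac12],\ [1,1,0],
\]
and all of them are singular. Thus $\Delta\Xi=J_\delta$, and
\[
\chi_U\Xi=J_{u+\delta}\,\Delta^{-1}
=J_{u+\delta}\sum_{n\ge0}e^{-(1+n/2)\epsilon_1}\chi_{S^n\C^4}.
\]
Put $\Upsilon=u+\delta$. The term $e^{w\Upsilon}$ contributes to the coefficient of
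$e^\Gamma$ only if $\lambda=w\Upsilon-\Gamma$ satisfies
$|\lambda_2|,|\lambda_3|<\lambda_1$. This forces $w\epsilon_1=\epsilon_1$. Indeed,
$w\epsilon_1=-\epsilon_1$ gives $\lambda_1<0$, and $w\epsilon_1=\pm\epsilon_i$ with
$i\neq1$ gives
$|\lambda_i|\ge\Upsilon_1-\Gamma_2>\Upsilon_2-\Gamma_1\ge\lambda_1$. The remaining
$w$ form the Weyl group of $Spin(5)$, and $n=2(u_1-v_1-1)$. Weyl's formula for
$Spin(5)$ now identifies the coefficient with \eqref{Ndef}.
\end{proof}

Together with \eqref{branch}, the proposition gives the following values of
$\cI(U,\nu)-\cO(U,\nu)$.
\begin{equation}\label{table}
\begin{array}{c|ccc}
U&\nu\in(-2,-\frac43)&\nu\in(-\frac43,-1)&\nu\in(-1,0)\\ \hline
\rp1,\ \rp7&0&0&0\\
\rp8&\rp1&\rp1&\rp1\\
\rp{21}&\rp1&\rp1&\rp1+\rp8\\
\rp{27}&-\rp7&0&0\\
\rp{35}&\rp1+\rp8&\rp1+\rp7+\rp8&\rp1+\rp7+\rp8\\
\rp{48}&0&\rp7&\rp7+\rp8
\end{array}
\end{equation}
It also shows that $\cI(\rp{189},\nu)$ contains $\rp7$ for $\nu>-\frac43$.

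\subsection{The Obstruction Space}

We first polarise Lemma \ref{casid}(2). We add the identities for $V$ and
$V\otimes U$ and subtract the identity for $U$. On $M$ we have
$C^H_{U\otimes\fm}=C^H_V$ and $C^H_{V\otimes U\otimes\fm}=0$. Using
Lemma \ref{casid}(3), we obtain
\begin{equation}\label{polar}
XZ+ZX+d_0d_1^*+d_1d_0^*=C_V+C_{V\otimes U}-C_U-\Omega_V\quad\text{on }M.
\end{equation}
The operator $\Omega_V$ preserves $M_k$. Its eigenvalues there are the numbers
$C_{\tilde V}-C_V-8$, where $\tilde V$ is a common constituent of $V\otimes\rp7$
and $U\otimes V_{(0,0,k)}$. Let $\omega_k$ be the largest of them. By \eqref{cas},
$\omega_k\le\frac83v_1$.

Let $\xi_-<\xi_+$ be real numbers. For $E\subset V\otimes U$ as in
Lemma \ref{flat}, put
\[
\ell(E)=C_U-C_V-C_E+\omega_k,\qquad
R(E)=\begin{cases}
2(k+4)\xi_+&\text{type I},\\
2k+12+(k+2)\xi_+-(k+6)\xi_-&\text{type II},\\
4k+12+2\xi_+-2(k+3)\xi_-&\text{type III}.
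\end{cases}
\]

\begin{prop}\label{boch}
Suppose that $X$ has no eigenvalue on $M$ in the interval $(\xi_-,\xi_+)$, and that
$\ell(E)\le R(E)$ for every such $E$. Then every solution as in
Proposition \ref{sep}(2) has $\xi\le\xi_+$. If all the inequalities are strict,
then $\xi\le\xi_-$.
\end{prop}

\begin{proof}
Let $\bar\xi=\frac12(\xi_++\xi_-)$, and let $B$ act on $M_k$ as $k+3$. Define
\[
S=(1-\varphi)(X-\bar\xi)+\varphi(Z+1),\qquad
Y=\varphi B-(1-\varphi)(\xi_+-\bar\xi),\qquad P=S+Y .
\]
The difference $S-T$ is a scalar function of $t$. So
$y=\exp(-\int_0^t(S-T))\,\beta$ satisfies $\dot y=-Sy$ and $d_\varphi^*y=0$.
Consequently
\begin{equation}\label{lyap}
-\frac d{dt}\langle Py,y\rangle=|Py|^2+\langle Qy,y\rangle,\qquad
Q=S^2+d_\varphi d_\varphi^*-Y^2-\dot P .
\end{equation}
Since $\dot\varphi=-2\varphi(1-\varphi)$, we can write
$Q=(1-\varphi)^2Q_0+\varphi(1-\varphi)Q_1+\varphi^2Q_2$, where
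\begin{align*}
Q_0&=(X-\xi_-)(X-\xi_+)+d_0d_0^*,\\
Q_1&=XZ+ZX+d_0d_1^*+d_1d_0^*+(2-\xi_+-\xi_-)(Z+1)+(2+\xi_+-\xi_-)B+2\xi_+,\\
Q_2&=(Z+1)^2+d_1d_1^*-B^2 .
\end{align*}
We have $Q_0\ge0$ by hypothesis, and $Q_2=0$ by Lemma \ref{flat}. The last three
terms of $Q_1$ act on the lines of Lemma \ref{flat} as $R(E)$. So by \eqref{polar},
$Q_1$ is bounded below by the diagonal operator with entries $R(E)-\ell(E)$. Thus
$Q\ge0$, and $Q>0$ if all the inequalities are strict.

Suppose that $\xi>\xi_-$. Then $\xi\ge\xi_+>\bar\xi$. We have $y=O(e^{3t})$ as
$t\to-\infty$ and $y=O(e^{(\bar\xi-\xi)t})$ as $t\to\infty$. Integrating
\eqref{lyap} over $\R$ gives $Py=0$ and $\langle Qy,y\rangle=0$. The first equation
forces $\xi=\xi_+$, because $P\to X-\xi_+$ as $t\to\infty$. The second is
impossible if $Q>0$.
\end{proof}

\begin{defin}
An irreducible module $U$ is \emph{small} if either $u_1\le2$, or $U$ is one of
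$[\frac52,\frac12,\frac12]$, $[3,1,0]$, $[3,1,1]$.
\end{defin}

A small module has $p(U)\le2$, and the three with $u_1>2$ have $p(U)=2$. Its
highest weight is bounded in each coordinate by $[2,2,2]$ or by $[3,1,1]$. Hence
$C_U\le40$, with equality only for these two modules. A small spinorial module has
$C_U\le\frac{85}3$, with equality only for $[\frac52,\frac12,\frac12]$.

\begin{prop}\label{vanish}
Let $U$ be small. If $p(U)\le1$, then $\cO(U,\nu)=0$. If $p(U)=2$, then
$\cO(U,\nu)=0$ for $\nu>-\frac43$.
\end{prop}

\begin{proof}
We show that a solution as in Proposition \ref{sep}(2) has $\xi\le0$ if
$p(U)\le1$, and $\xi\le\frac23$ if $p(U)=2$. This is clear for $V=\rp1$, since then
$X=0$. For $V\neq\rp1$ we choose
\[
(\xi_-,\xi_+)=\begin{cases}
(\frac23,\frac75)&\text{(A): }p(U)=2\text{ and }V\in\{\rp{48},\rp{105},\rp{189}\},\\[2pt]
(0,1)&\text{(B): otherwise, if }\xi_0\le0,\\[2pt]
(-1,\min\{\xi_0,\frac23\})&\text{(C): otherwise.}
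\end{cases}
\]
These intervals contain no eigenvalue of $X$, by Proposition \ref{spec} and because
$X=2$ on $\im d_0$. Always $\xi_+\ge\frac13$, and $\xi_+\ge\frac23$ unless $V$ is
spinorial. By Proposition \ref{boch} it is enough to prove $\ell(E)\le R(E)$, with
strict inequality unless $p(U)=2$ and $V=\rp7$.

We have $\ell(E)\le C_U-\kappa(v)-C_E$, where
\[
\kappa(v)=C_V-\tfrac83v_1=\tfrac43\big(v_1(v_1+3)+v_2(v_2+3)+v_3(v_3+1)\big).
\]
The three smallest values of $\kappa$ for $V\ne\rp1$ are $\frac{16}3$, $\frac{17}3$
and $\frac{32}3$, taken at $\rp7$, $\rp8$ and $\rp{21}$. All other values are at
least $\kappa(\rp{48})=\frac{37}3$.

\emph{Types II and III.} In all three cases $R(E)\ge\frac83k+10$. The coordinates
of the weights of $E$ have absolute value at most $\frac k2$, so
$v_i\ge\max\{u_i-\frac k2,0\}$. The resulting upper bound for $C_U-\kappa(v)$
increases with each $u_i$, so we may evaluate it at $[2,2,2]$ and $[3,1,1]$. For
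$k=1$ this gives $\ell\le40-\frac{65}3-7=\frac{34}3$. For $k=2$ it gives
$\ell\le40-\frac{40}3-\frac{40}3=\frac{40}3$. For $k\ge3$ we have $C_E\ge23$, so
$\ell\le17$. Thus $\ell<R$ for every $k$.

\emph{Type I with $k=0$.} Here $U\subset V\otimes\rp7$ and $\omega_0=C_U-C_V-8$.
So $\ell=2(C_U-C_V-8)$, while $R=8\xi_+$. As $u_2\le2$, formula \eqref{cas} gives
$\ell\le0$ unless $u=v+\epsilon_1$. In that case $\ell=\frac{16}3v_1$, and there
are two possibilities. If $p(U)=1$, then $v_1=v_2\le1$, we are in case (B), and
$\ell<8$. If $p(U)=2$, then either $V=\rp7$ and $\ell=R$, or we are in case (A) and
$\ell\le\frac{32}3<\frac{56}5=R$.

\emph{Type I with $k\ge2$.} Now $C_E\ge\frac{80}3$, so
$\ell\le\frac{40}3-\kappa(v)\le8$, while $R\ge12\xi_+$. This settles (A) and (B).
In case (C) with $V\neq\rp7$ we have $\ell\le1<4\le R$. For $V=\rp7$ we have
$\ell\le8\le R$. Equality requires $C_U=40$ and $U\subset\rp7\otimes\rp{189}$,
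hence $U=[3,1,1]$.

\emph{Type I with $k=1$.} Here $E=\rp{48}$, $C_E=\frac{49}3$ and $R=10\xi_+$.
Exactly one of $U$ and $V$ is spinorial. If it is $U$, then
$\ell\le12-\kappa(v)\le\frac{20}3\le R$, with equality only for $V=\rp7$ and
$U=[\frac52,\frac12,\frac12]$. If it is $V$, then $\ell\le\frac{71}3-\kappa(v)$.
This is less than $\frac{10}3$ when $\kappa(v)\ge\frac{65}3$, which leaves three
modules $V$.
\begin{itemize}
\item $V=[\frac32,\frac32,\frac12]$. This is case (B), and $\kappa(v)=19$. So
$\ell\le\frac{14}3<10$.
\item $V=\rp8$. This is case (B), and $U\subset\rp8\otimes\rp{48}$ gives
$C_U\le\frac{80}3$. So $\ell\le\frac{14}3<10$.
\item $V=\rp{48}$. In case (A), $\ell\le\frac{34}3<14$. Otherwise $u_1\le2$ and
$R=\frac{10}3$. If $u_2\le1$, then $C_U\le\frac{80}3$ and $\ell<0$. If $u_2=2$, the
only possible common constituent of $V\otimes\rp7$ and $U\otimes\rp8$ is
$[\frac32,\frac32,\frac12]$. Then $\omega_1=-\frac43$ and $u_3\le1$, so
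$C_U\le\frac{104}3$ and $\ell\le\frac23$.\qedhere
\end{itemize}
\end{proof}

Because $\fg$ is a Lie algebra, a bound on $p(\rho)$ restricts all three labels of
its constituents. To see this we use two descriptions.

For the classical algebras, let $\fg(n)$ be $\so(n)$, $\su(n)$ or $\fsp(n)$
according as $\F=\R$, $\C$ or $\mathbb H$. A homomorphism $\fk\to\fg(n)$ is given
by a real $K$-module $N$ of dimension $n$. Then
\begin{equation}\label{classical}
\fg(n)=\Lambda^2N\oplus(S^2N\otimes\im\F),
\end{equation}
with one trivial summand removed if $\F=\C$.

For the exceptional algebras we use a consequence of Dynkin's classification of
their maximal subalgebras \cite{Dyn}. Every $\so(7)$ in $\mathfrak e_8$ is
conjugate into the regular subalgebra $\so(16)$, and every $\so(7)$ in
$\mathfrak e_6$ is conjugate into the regular subalgebra $\so(10)$.

\begin{lem}\label{small}
If $p(\rho)\le2$, then every constituent of $\fg$ is small. If $\fg$ is
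exceptional, then $p(\rho)\le2$.
\end{lem}

\begin{proof}
We may assume that $\fg$ is simple. If it is exceptional, we embed it in
$\mathfrak e_8$, which is the sum of $\so(16)$ and a half-spin module. The
$K$-module $\R^{16}$ is a sum of copies of $\rp1$, $\rp7$ and $\rp8$, with at most
two non-trivial summands. So the first coordinate of a weight is at most $2$ on
$\Lambda^2\R^{16}$, and at most $1+1$ on the spinors. Thus $u_1\le2$ for every
constituent.

Let $\fg=\fg(n)$, and let $N_0=[n_1,n_2,n_3]$ be a non-trivial constituent of $N$.
The weight spaces of $N_0$ with first coordinate $n_1$ span the $Spin(5)$-module
$N_0'=[n_2,n_3]$. Each constituent $[\mu_2,\mu_3]$ of $\Lambda^2N_0'$ gives a
constituent $[2n_1,\mu_2,\mu_3]$ of $\Lambda^2N_0\subset\fg$. There are three
cases.
\begin{itemize}
\item If $N_0$ is spinorial, then $N_0'$ is symplectic, so $[2n_1,0,0]$ occurs.
\item If $n_2$ is a positive integer, then $N_0'$ is orthogonal and non-trivial, so
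$[2n_1,1,1]$ occurs.
\item If $n_2=0$, then $[2n_1-1,1,0]$ occurs in $\Lambda^2N_0$.
\end{itemize}
Hence $p(\rho)\le2$ forces $n_1\le1$ or $N_0=\rp{27}$.

A product of two modules with $n_1\le1$ has only constituents with $u_1\le2$. Since
$[4,0,0]\subset S^2\rp{27}$, the module $\rp{27}$ can occur in $N$ only once, and
only if $\F=\R$. The constituents of $\Lambda^2\rp{27}=[3,1,0]\oplus\rp{21}$, and
of $\rp{27}\otimes N_0$ with $n_1\le1$, are bounded by $[3,1,1]$. Those with
$p\le2$ are small.
\end{proof}

\subsection{Holonomy of the Deformations}

Let $\cI'(U,\nu)$ be the sum of the non-trivial isotypic components of
$\cI(U,\nu)$, and let $d(U)$ be its dimension. We identify $\fk$ with its image in
$\fg$.

\begin{prop}\label{full}
Suppose that $A_\rho$ is unobstructed. Suppose also that the Lie algebra $\fg$ is
generated by $\fk$ and a family of irreducible submodules, of which at most $d(U)$
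are isomorphic to $U$, for each $U$. Then $A_\rho$ is a limit of instantons with
holonomy algebra $\fg$.
\end{prop}

\begin{proof}
Let $\iota_n:U_n\to\fg$ be the given submodules. Choose $\alpha_n\in\cI'(U_n,\nu)$
so that those belonging to the same $U$ are linearly independent, and put
$\alpha=\sum_n\iota_n\alpha_n$. By Theorem \ref{kur} there is a smooth curve of
instantons $A_\tau$ through $A_\rho$ with tangent vector $\alpha$. We put it in
radial gauge about the origin. Then
\[
A_\tau=A+\tau(\alpha+d_Af)+o(\tau)
\]
locally uniformly, for some section $f$. Moreover, $A_\tau$ takes values in its
holonomy algebra $\fl_\tau$ at the origin.

Suppose that $\fl_\tau\ne\fg$ along a sequence of non-zero $\tau\to0$. A
subsequence of the $\fl_\tau$ converges to a proper subalgebra $\fl$. It contains
the values of $A$, hence it contains $\fk$. Choose $21$ tangent vectors to $\R^8$
on which $A$ takes a basis of $\fk$ as values. Let $\lambda_\tau:\fk\to\fl_\tau$ be
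the linear map sending this basis to the corresponding values of $A_\tau$. The form
$(A_\tau-\lambda_\tau\circ A)/\tau$ has values in $\fl_\tau$. Letting $\tau\to0$
and reducing modulo $\fl$, we get
\[
\bar\alpha+d_A\bar f=\lambda\circ A
\]
for some linear map $\lambda:\fk\to\fg/\fl$.

We claim that $\lambda$ is a cocycle. Put
$c(Y_1,Y_2)=Y_1\lambda(Y_2)-Y_2\lambda(Y_1)-\lambda[Y_1,Y_2]$. Then
$d_A(\lambda\circ A)=\lambda\circ F_A+c(A,A)$. The first two of these forms are
killed by $\pi_7$, so the third is too. This says that $c$ vanishes on all
$K$-translates of the elements $f_{ijl}I_i\wedge I_j$ of
$\Lambda^2\fk=\rp{21}\oplus\rp{189}$. Such an element has non-zero bracket, so it
is not in $\rp{189}$. It is not in $\rp{21}=\ad\fk$ either, since it lies in
$\Lambda^2\fm$ and no non-zero element of $\fk$ commutes with $\fh$. The translates
therefore span $\Lambda^2\fk$, and $c=0$.

As $H^1(\fk,\fg/\fl)=0$, there is a constant $\eta\in\fg/\fl$ with
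$\lambda\circ A=d_A\eta$. Thus $\bar\alpha$ is $d_A$-exact. For $V\neq\rp1$, write
its $V$-isotypic component as $d_Af_V$ with $f_V$ isotypic. Since
$\partial_tf_V=O(e^{\nu t})$, the section $f_V$ has a limit as $t\to\infty$. The
limit is killed by $d_0$, so it is zero. As $d_A^*d_Af_V=0$, the maximum principle
gives $f_V=0$. Hence $\bar\alpha=0$ in
\[
\cI(\fg/\fl,\nu)=\bigoplus_U\Hom_K(U,\fg/\fl)\otimes\cI(U,\nu).
\]
By the choice of the $\alpha_n$, every $\iota_n$ has image in $\fl$. So $\fl=\fg$,
which is a contradiction.
\end{proof}

\begin{prop}\label{reduce}
Suppose that $\nu>-\frac43$ and that $A_\rho$ is unobstructed. Let $L\subset G$ be
a closed subgroup containing $\rho(K)$, such that $\fl^\perp$ is a sum of copies of
$\rp1$, $\rp7$, $\rp8$ and $\rp{27}$. Then the holonomy group of every instanton
sufficiently close to $A_\rho$ is conjugate into $L$.
\end{prop}

\begin{proof}
The moduli spaces $\cM_L$ and $\cM_G$ for the two gauge groups are smooth at
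$A_\rho$. Let $\mathfrak z$ be the space of $H$-invariant vectors in the
$\rp8$-isotypic part of $\fl^\perp$. By \eqref{table} and Proposition \ref{vanish},
$\dim\cI(\fl^\perp,\nu)=\dim\mathfrak z$.

Each $z\in\mathfrak z$ defines an $A_\Sigma$-parallel section on
$\R^8\setminus\{0\}$. Let $\hat z$ be this section multiplied by a fixed cut-off
function that vanishes near the origin and equals $1$ for large $r$. The gauge
transformation $\exp\hat z$ preserves $A_\Sigma$ at infinity. So
\[
\mathfrak z\times\cM_L\to\cM_G,\qquad (z,A')\mapsto\exp(\hat z)\cdot A'
\]
is a smooth map near $(0,A_\rho)$. Its differential is the identity on
$\cI(\fl,\nu)$, and it sends $z$ to the class of $-d_A\hat z$ in
$\cI(\fl^\perp,\nu)$. If this class vanishes, then $\hat z$ differs by a decaying
section from an $A$-parallel section with values in a sum of copies of $\rp8$.
Since $A$ has holonomy $K$, that parallel section is zero, and so $z=0$. The map is
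therefore a local diffeomorphism.
\end{proof}

\subsection{The Main Results}

\begin{thm}\label{thmA}
Let $G$ be a compact Lie group, $\rho:Spin(7)\to G$ a non-trivial homomorphism, and
$\nu\in(-2,0)$ a non-critical rate, for instance any rate not listed in
\eqref{nine}. With $\xi_0$, $\xi_1$ and $\cN$ as in \eqref{xis} and \eqref{Ndef},
\begin{multline*}
\virtualdim\cM_\rho(A_\Sigma,\nu)=\sum_{a,b,c\ge0}\dim V_{(a,b,c)}
\Big(\mathbb I(\xi_0<\nu+2)\,m_\fg(a+c+1,b)\\
+\mathbb I(c\ge1,\ \xi_1<\nu+2)\,m_\fg(a+c-1,b+1)-\cN(V_{(a,b,c)},\fg)\Big).
\end{multline*}
Only finitely many terms are non-zero.
\end{thm}

\begin{proof}
Apply Proposition \ref{index} to each constituent of $\fg$.
\end{proof}

\begin{thm}\label{thmB}
Let $G$, $\rho$ and $\nu$ be as in Theorem \ref{thmA}.
\begin{enumerate}
\item If $p(\rho)\le1$, then $A_\rho$ is unobstructed.
\item If $p(\rho)=2$, then $A_\rho$ is unobstructed if and only if $\nu>-\frac43$.
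\item If $p(\rho)=3$, then $A_\rho$ is obstructed for $\nu<-\frac23$.
\item If $p(\rho)\ge4$, then $A_\rho$ is obstructed.
\end{enumerate}
If $G$ is an exceptional simple group, then $p(\rho)\le2$. In the unobstructed
cases, $\cM_\rho(A_\Sigma,\nu)$ is near $A_\rho$ a smooth manifold whose dimension
is given by Theorem \ref{thmA}.
\end{thm}

\begin{proof}
The vanishing statements follow from Lemma \ref{small} and
Proposition \ref{vanish}, and smoothness follows from Theorem \ref{kur}.

Conversely, let $U=V_{(p,b,c)}\subset\fg$ with $p\ge1$, and take $V=V_{(p-1,b,0)}$.
Then $2(u_1-v_1-1)=c$, and $U'$ is the Cartan product of $V'$ and $S^c\C^4$. So
$\cN(V,U)=1$. For this $V$ we have $\xi_0=\frac23(p-1)$, and the second term in
Proposition \ref{index} is absent. If $\nu+2<\frac23(p-1)$, then $V$ has
multiplicity $-1$ in the index, and so it occurs in $\cO(U,\nu)$.
\end{proof}

As stated in the introduction, the case $p(\rho)=3$, $\nu>-\frac23$ remains open.

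\begin{thm}\label{thmC}
Let $G$ be a compact, simply connected, simple Lie group, and let $\nu\in(-1,0)$ be
a rate not listed in \eqref{nine}. The following are equivalent.
\begin{enumerate}
\item For some non-trivial $\rho:Spin(7)\to G$, every neighbourhood of $A_\rho$ in
$\cM_\rho(A_\Sigma,\nu)$ contains an instanton with holonomy group $G$.
\item The Lie algebra $\fg$ is one of
\[
\so(7),\quad\su(8),\quad\fsp(8),\quad\mathfrak e_7,\quad\mathfrak e_8,
\]
or it is $\so(n)$, $\su(n)$ or $\fsp(n)$ with $n\in\{14,15,16\}$ or $n\ge21$.
\end{enumerate}
\end{thm}

\begin{proof}
For every $\rho$ that appears below, all constituents of $\fg$ have $u_1\le2$. So
$A_\rho$ is unobstructed by Theorem \ref{thmB}.

\emph{(2) implies (1).} We apply Proposition \ref{full}. By \eqref{table} and the
remark after it,
\[
d(\rp{21})=8,\qquad d(\rp{35})=d(\rp{48})=15,\qquad d(\rp{189})\ge7 .
\]
In a compact simple Lie algebra, the orthogonal complement of a proper subalgebra
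generates a non-zero ideal, and hence the whole algebra. We use this fact
repeatedly. For $\so(7)$ there is nothing to prove.

For $\su(8)$ and $\fsp(8)$, take $N=\rp8$ in \eqref{classical}. The space
$S^2_0N\otimes\im\F$ consists of one or three copies of $\rp{35}$, and it generates
$\fg$.

For $n=14,15,16$, take $N=N_1\oplus N_2$ with $N_1,N_2\in\{\rp7,\rp8\}$. The copy
of $\rp{21}$ acting only on $N_1$ generates, together with $\fk$, the subalgebra
$\fk\oplus\fk$. Under this subalgebra, the off-diagonal block
$N_1\otimes N_2\otimes\F$ is a sum of at most four irreducible modules. Each of
them contains a copy of $\rp{21}$ or of $\rp{48}$. Adding these copies, we obtain
the off-diagonal block, which generates $\fg$.

For $n\ge21$, write $n=21+7m+l$ with $0\le l\le6$, and take
$N=\rp{21}\oplus\rp7^{\oplus m}\oplus\rp1^{\oplus l}$. The submodule
$\rp{189}\subset\Lambda^2\rp{21}$ generates $\so(21)$. Adding the copies of
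$\rp{35}$ in $S^2_0\rp{21}\otimes\im\F$, of which there are at most three, we
obtain $\fg(21)$. Next, take the copy of $\rp{21}$ that acts on the $j$th summand
$\rp7$ by $j$ times the standard action, and by zero on the other summands. Its
iterated brackets span $\fk^{\oplus m}$. Take also a copy of $\rp{35}$ embedded
diagonally in $\rp{21}\otimes\rp7^{\oplus m}$. The $m$ blocks $\F^{21}\otimes\rp7$
are irreducible and pairwise non-isomorphic under $\fg(21)\oplus\fk^{\oplus m}$, so
we obtain all of them. Finally, the $l$ copies of $\rp{21}$ in
$\rp{21}\otimes\rp1^{\oplus l}$ give the remaining $l$ blocks $\F^{21}$. We now
have the whole block $\Hom_\F(\F^{21},\F^{n-21})$, which generates $\fg$. We have
used at most seven copies of $\rp{21}$, at most four of $\rp{35}$, and one of
$\rp{189}$.

For $\mathfrak e_7$, embed $\fk$ in the maximal subalgebra $\su(8)$ as above. The
complement is $\Lambda^4\rp8=\rp1\oplus\rp7\oplus\rp{27}\oplus\rp{35}$, so one more
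copy of $\rp{35}$ suffices. For $\mathfrak e_8$, embed $\fk$ in the maximal
subalgebra $\so(16)$ by $N=\rp8\oplus\rp8$. We choose the embedding so that the
complement is $(\rp1\oplus\rp7)^{\otimes2}\oplus\rp8^{\otimes2}$. Again one more
copy of $\rp{35}$ suffices.

\emph{(1) implies (2).} Suppose that $\fg$ is not in the list and that $\rho$ is
non-trivial. We find a proper subgroup $L$ to which Proposition \ref{reduce}
applies. The algebra $\mathfrak g_2$ admits no such $\rho$. If $\fg$ is
$\mathfrak f_4$ or $\mathfrak e_6$, then $\fk\subset\so(10)\subset\mathfrak e_6$,
with $\R^{10}=\rp7\oplus\R^3$ or $\rp8\oplus\R^2$. So $\mathfrak e_6/\fk$ is a sum
of copies of $\rp1$, $\rp7$ and $\rp8$, and we take $L=\rho(K)$.

If $\fg=\fg(n)$, then $n\le20$, and so $N$ is a sum of copies of $\rp1$, $\rp7$ and
$\rp8$. If $N$ has a trivial summand, let $L$ be the classical subgroup attached to
the non-trivial part of $N$. Otherwise $n\in\{7,8,14,15,16\}$, and $\fg$ is
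$\so(8)$, $\su(7)$ or $\fsp(7)$. Then $\fg/\fk$ is $\rp7$, $\rp{27}$ or
$(\rp1\oplus\rp{27})^{\oplus3}$ respectively, and we take $L=\rho(K)$.
\end{proof}

\begin{egs}
The virtual dimensions below follow from \eqref{table}. The embeddings in $E_7$ and
$E_8$ are those used in the last proof.
\[
\begin{array}{c|c|ccc}
G&p(\rho)&(-2,-\frac43)&(-\frac43,-1)&(-1,0)\\ \hline
Spin(7)&0&1&1&9\\
SU(7)&2&-6&1&9\\
SU(8)&1&10&17&25\\
E_7&2&12&33&41\\
E_8&2&16&37&77
\end{array}
\]
The first row is the theorem of \cite{Gho}. Except for the three entries with
$p(\rho)=2$ and $\nu<-\frac43$, each entry is the dimension of the moduli space as
a smooth manifold near $A_\rho$. For $SU(8)$ we have $d(\rp{35})\ge8$ at every
non-critical rate. So Proposition \ref{full} gives instantons with holonomy $SU(8)$
in all three ranges.
\end{egs}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

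\bibitem{CO} A. Clarke and G. Oliveira, \emph{$Spin(7)$-instantons from evolution
equations}, arXiv:1903.05526.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw--Hill, 1955.

\bibitem{DT} S. K. Donaldson and R. P. Thomas, \emph{Gauge theory in higher
dimensions}, in The Geometric Universe, Oxford University Press, 1998, 31--47.

\bibitem{Dri} J. Driscoll, \emph{Deformations of asymptotically conical
$G_2$-instantons}, arXiv:1911.01991.

\bibitem{Dyn} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie
algebras}, Amer. Math. Soc. Transl. Ser. 2, 6 (1957), 111--244.

\bibitem{FN} D. B. Fairlie and J. Nuyts, \emph{Spherically symmetric solutions of
gauge theories in eight dimensions}, J. Phys. A 17 (1984), 2867--2872.

\bibitem{FuN} S. Fubini and H. Nicolai, \emph{The octonionic instanton}, Phys.
Lett. B 155 (1985), 369--372.

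\bibitem{Gho} T. Ghosh, \emph{Deformation theory of asymptotically conical
$Spin(7)$-instantons}, arXiv:2305.03646.

\bibitem{Gho2} T. Ghosh, \emph{Deformations of Clarke--Oliveira's instantons on
Bryant--Salamon $Spin(7)$-manifold}, arXiv:2504.08723.

\bibitem{Goe} S. Goette, \emph{Equivariant $\eta$-invariants on homogeneous
spaces}, Math. Z. 232 (1999), 1--42.

\bibitem{LM} J. D. Lotay and T. B. Madsen, \emph{Instantons on flat space: explicit
constructions}, arXiv:2204.11517.

\bibitem{Pap} V. E. Papoulias, \emph{$Spin(7)$ instantons and Hermitian
Yang--Mills connections for the Stenzel metric}, arXiv:2005.00287.

\bibitem{Sin} R. Singhal, \emph{Deformations of $G_2$-instantons on nearly $G_2$
manifolds}, arXiv:2101.02151.

\bibitem{Whi} S. Whitehead, \emph{Obstructions to $Spin(7)$ Nahm transforms on
tori}, arXiv:2607.28303.

\end{thebibliography}
\end{document}
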